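\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Cr}{C_r^*}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\lr}{\operatorname{lr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.8em,itemsep=3pt}

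\title{Local Reflexivity for Wreath Products\\ and Direct Powers of Non-Exact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a countable group $H$ and an arbitrary nontrivial countable group $K$, we show that $\Cr(K\wr H)$ is locally reflexive if and only if $H$ is exact and $\Cr(K^n)$ is locally reflexive for every finite $n\le |H|$. Every case allowed by this criterion occurs: for each $m\in\{0,1,2,\dots,\infty\}$ we construct a finitely generated non-exact group $K$ such that $\Cr(K^n)$ is locally reflexive precisely for $n\le m$. In particular, the minimal tensor product of two locally reflexive $C^*$-algebras need not be locally reflexive, even for reduced group $C^*$-algebras. At the other extreme, there is a non-exact group $K$ such that $\Cr(K\wr H)$ is locally reflexive for every exact $H$.
\end{abstract}

\section{Introduction}

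A $C^*$-algebra is locally reflexive, in the sense of Effros and Haagerup \cite{EH}, if finite-dimensional operator systems in its bidual can be moved into the algebra by completely positive maps that are weak$^*$ close to the identity. Exact algebras have this property, by a theorem of Kirchberg (see \cite[Chapter~9]{BO}). P.~Dong and Z.~Dong \cite{DD} found the first reduced group $C^*$-algebras without it. They proved that $\Cr(K\wr H)$ is not locally reflexive when $K$ is nontrivial and $H$ is non-exact. For exact $K$, they deduced that local reflexivity of $\Cr(K\wr H)$ is equivalent to its exactness. This leaves the following question.
\begin{quote}
\emph{When is $\Cr(K\wr H)$ locally reflexive, if nothing is assumed about the lamp group $K$?}
\end{quote}

Two papers of Zhao and Dong bear on it. In \cite{ZD2} they construct a non-exact group whose reduced $C^*$-algebra is locally reflexive, so a non-exact lamp group is not automatically an obstruction. In \cite{ZD1} they prove that local reflexivity passes to inductive limits, reduced free products, crossed products by amenable groups, and minimal tensor products with exact algebras. They point out that the last result needs one of the two factors to be exact. The base of a wreath product is a direct power of $K$, so for non-exact $K$ these results do not decide the question.

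Here $K\wr H=K^{(H)}\rtimes H$ is the restricted wreath product. Put
\[
 \lr(K)=\sup\{n\ge0:\ \Cr(K^n)\text{ is locally reflexive}\}\in\{0,1,2,\dots,\infty\}.
\]
Local reflexivity passes to subalgebras, so $\Cr(K^n)$ has it precisely when $n\le\lr(K)$. Exact groups have $\lr(K)=\infty$. We write $|H|=\infty$ for infinite $H$.

\medskip
\noindent\textbf{Main Theorem (Theorem~\ref{thm:main}).}
{\itshape
\begin{enumerate}
\item Let $H$ and $K$ be countable groups, with $K$ nontrivial. Then $\Cr(K\wr H)$ is locally reflexive if and only if $H$ is exact and $|H|\le\lr(K)$.
\item For every $m\in\{0,1,2,\dots,\infty\}$ there is a finitely generated non-exact group $K_m$ with $\lr(K_m)=m$.
\end{enumerate}}
\medskip

The necessity of exactness of $H$ in (i) is the theorem of \cite{DD}, and the rest of (i) follows by the method of \cite{ZD1}. The main work is in (ii), which rules out the two simpler criteria one might expect. The group $K_\infty$ shows that exactness of $K$ is not necessary, even for infinite $H$. The group $K_1$ shows that local reflexivity of $\Cr(K)$ is not sufficient, even for $|H|=2$. It also shows that local reflexivity is not preserved by minimal tensor products (Corollary~\ref{cor:tensor}).

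The examples are graphical small cancellation groups. Their relators are finite covers of sparse random graphs with about $J$ vertices, and the deck groups have order a small power of $J$. A state that almost maximizes the adjacency operator must concentrate on a projection of trace about $1/|F|$, where $F$ is the deck group. Averaging over the $J$ base vertices spreads this projection out when there are few factors. With many factors the deck groups multiply while the base stays the same, and local reflexivity fails.

Section~\ref{sec:prelim} treats permanence, Section~\ref{sec:groups} constructs the groups, and Section~\ref{sec:failure} proves failure for high powers. For low powers, Section~\ref{sec:reduction} reduces the problem to vectors spread evenly over a product of relators. Section~\ref{sec:flat} splits such a vector into a part with square-summable coefficients and parts of small Schmidt rank, which are handled by comparison with a free group. The main theorem is assembled in Section~\ref{sec:main}, and Section~\ref{sec:applications} records its consequences.

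Several ingredients come from earlier work. Sparsity of small sets, approximation by forests, and an $\ell^2$-bound for the differences of a relator are used for a single factor in \cite{ZD2}. The labelling follows Osajda \cite{Os} and the nonrepetitive colourings of \cite{AGHR}, and the girth estimate for congruence covers is Margulis's \cite{Ma}. Boundary actions of graphical small cancellation groups are studied in \cite{KOO}. Lemma~\ref{lem:split} is a weak form of the simultaneous smoothing problem of \cite{DF}, and Lemma~\ref{lem:tempered} was suggested by the non-backtracking method of Bordenave and Collins \cite{BC}.

\section{Local reflexivity and amenable actions}\label{sec:prelim}

Groups are countable and discrete, and $C^*$-algebras and their representations are unital. We write $\otimes$ for the minimal and $\odot$ for the algebraic tensor product. The algebras $\Cr(\Gamma)\subset L(\Gamma)$ act on $\ell^2(\Gamma)$ by $(u_g\xi)(x)=\xi(xg)$, and $\tau$ is the canonical trace. If a von Neumann algebra $P$ commutes with a representation $\rho$ of $B$, we call $(P,\rho)$ \emph{min-continuous} if $x\otimes b\mapsto x\rho(b)$ is continuous for the minimal norm.

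\begin{definition}
A positive functional on $A\otimes B$ has a unique extension to $A^{**}\odot B$ that is normal in the first variable. The functional is \emph{tame} if this extension is continuous for the minimal norm. A vector in a representation of $A\otimes B$ is tame if its vector functional is.
\end{definition}

For $A=\Cr(\Gamma)$, a functional is tame if it extends to a positive functional on $L(\Gamma)\otimes B$ that is normal in the first variable. Conversely, a tame functional whose restriction to $A$ is normal on $L(\Gamma)$ has such an extension, since $L(\Gamma)$ is a direct summand of $A^{**}$. We use three known results.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $A$ is locally reflexive if and only if all states of $A\otimes B$ are tame, for all $B$. Equivalently, $(\pi(A)'',\rho)$ is min-continuous for every representation $\pi\times\rho$ of $A\otimes B$. Separable $B$ suffice. This is property $C''$; see \cite{EH} and \cite[Section~9.2]{BO}.
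\item A $*$-homomorphism $\rho$ from $B$ into a von Neumann algebra $P\subset\cB(\cH)$ is weakly nuclear if and only if $(P',\rho)$ is min-continuous \cite[Theorem~3.8.5]{BO}.
\item If there is a conditional expectation, not necessarily normal, from a von Neumann algebra $Q$ onto a von Neumann subalgebra $P$, then $L^2(P)$ is weakly contained in $L^2(Q)$ as a $P$-$P$-bimodule \cite[Appendix]{BMO}.
\end{enumerate}

\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}
\item The tame vectors in a representation of $A\otimes B$ form a closed invariant subspace.
\item If $A$ and $B$ are separable, the barycentre of a probability measure on a weak$^*$ compact set of tame states is tame.
\item Let $B\subset\cB(\cK)$, and let $\xi_i\in\ell^2(\Gamma)\otimes\cK$ be bounded, with $\sum_g|\langle u_g\xi_i,\xi_i\rangle|^2\le C$. Every ultralimit of their vector functionals on $\Cr(\Gamma)\otimes B$ is tame.
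\end{enumerate}
\end{lemma}
\begin{proof}
(i) The tame vectors are those annihilated by the kernel of $A^{**}\otimes_{\max}B\to A^{**}\otimes B$.

(ii) The GNS representation of the barycentre is contained in the direct integral $\pi\times\rho$ of the GNS representations $\pi_t\times\rho_t$. Elements $x_a\in\pi(A)''$ are decomposable, with $x_a(t)\in\pi_t(A)''$ almost everywhere. Hence
\[
 \Bigl\|\sum x_a\rho(b_a)\Bigr\|
 \le\operatorname*{ess\,sup}_t\Bigl\|\sum x_a(t)\otimes b_a\Bigr\|
 =\Bigl\|\sum x_a\otimes b_a\Bigr\|.
\]

(iii) Take the ultralimit $\psi$ on $L(\Gamma)\otimes B$. Then $|\psi(x\otimes1)|\le C^{1/2}\tau(x^*x)^{1/2}$, so $\psi(\,\cdot\otimes1)$ is normal. By the Cauchy--Schwarz inequality, so is each $\psi(\,\cdot\otimes b)$.
\end{proof}

The next lemma is a form of the co-amenability principle of \cite{ZD1}.

\begin{lemma}\label{lem:descent}
Let $\rho:B\to P\subset Q\subset\cB(\cH)$, and suppose that there is a conditional expectation from $Q$ onto $P$. If $(Q',\rho)$ is min-continuous, then so is $(P',\rho)$.
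\end{lemma}
\begin{proof}
By (F2), $\rho$ is weakly nuclear into $Q$, so $B\odot Q^{\mathrm{op}}$ acts min-continuously on $L^2(Q)$. By (F3), $B\odot P^{\mathrm{op}}$ acts min-continuously on $L^2(P)$. Apply (F2) twice more.
\end{proof}

Let $H$ act on the right of a compact space $\Sigma$. An invariant Borel set $\Sigma_0$ is \emph{amenable} if there are Borel maps $\omega\mapsto\nu_n^\omega\in\operatorname{Prob}(H)$ on $\Sigma_0$ such that
\[
 \|s\,\nu_n^{\omega s}-\nu_n^\omega\|_1\longrightarrow0\qquad(\omega\in\Sigma_0,\ s\in H).
\]
If $H$ is exact, then $\beta H$ is amenable \cite{Oz}.

\begin{lemma}\label{lem:amenable}
Let $D$ be locally reflexive and let $\pi\times\rho$ represent $D\otimes B$. Suppose that the same Hilbert space carries a covariant representation of $(C(\Sigma),H)$ commuting with $\rho(B)$, that $C(\Sigma)$ commutes with $\pi(D)$, and that the unitaries $u_h$ normalize $\pi(D)$. If $\Sigma_0$ is amenable, then $((\pi(D)\cup u(H))'',\rho)$ is min-continuous on the range of the spectral projection $1_{\Sigma_0}$.
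\end{lemma}
\begin{proof}
Restrict to that range. Put $Q=\pi(D)'$, $Q_1=Q\cap C(\Sigma)'$ and $P=Q_1\cap u(H)'$. Averaging over the unitary group of $C(\Sigma)$ gives a conditional expectation $Q\to Q_1$. The functions $f_{n,h}(\omega)=\nu_n^\omega(h)$ are central in $Q_1$, so
\[
 \Phi_n(T)=\sum_h f_{n,h}\,u_hTu_h^*
\]
defines unital completely positive maps on $Q_1$ that fix $P$. For a self-adjoint contraction $T$, the operator $\pm(u_s\Phi_n(T)u_s^*-\Phi_n(T))$ is dominated by the function $\omega\mapsto\|s\nu_n^{\omega s}-\nu_n^\omega\|_1$, which tends to $0$ strongly. A cluster point of $(\Phi_n)$ is therefore a conditional expectation onto $P$. Use (F1) and Lemma~\ref{lem:descent}.
\end{proof}

Increasing unions and amenable acting groups in the following proposition are due to Zhao and Dong \cite{ZD1}.

\begin{proposition}\label{prop:permanence}
Local reflexivity passes to closures of increasing unions and to reduced crossed products by exact groups.
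\end{proposition}
\begin{proof}
Let $D$ be the closure of an increasing union of locally reflexive algebras $D_n$, and let $\pi\times\rho$ represent $D\otimes B$. An ultraweak ultralimit is a conditional expectation from $Q=\prod_n\pi(D_n)'$ onto the diagonal copy of $\pi(D)'$. On the direct sum of the Hilbert spaces, $Q'=\prod_n\pi(D_n)''$, so Lemma~\ref{lem:descent} applies.

If $D$ is locally reflexive and $H$ is exact, extend a state of $(D\rtimes_rH)\otimes B$ to $((D\otimes C(\beta H))\rtimes_rH)\otimes B$. Apply Lemma~\ref{lem:amenable} in its GNS representation.
\end{proof}

\section{Sparse graphs and their small cancellation groups}\label{sec:groups}

Fix $M\in\{1,2,\dots,\infty\}$. We construct a group $G=G_M$. All paths are non-backtracking, and $|\Xi|$ is the number of vertices of a graph $\Xi$. In a graph whose oriented edges carry letters, a reduced word is \emph{readable from} a vertex if it labels a path starting there.

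\subsection*{The base graphs}

\begin{lemma}\label{lem:cover}
There are numbers $\eps_j>0$, $j\ge1$, with the following property. Let $\Xi$ be a finite loopless graph with degrees at most $6$. For all large $N$, one can delete at most $N/10$ edges from some $N$-sheeted cover of $\Xi$ so that the girth exceeds $\frac1{12}\log_3N$ and, for every $j$, each vertex set $V$ with at most $\eps_jN$ points in every fibre spans at most $(1+1/j)|V|$ edges.
\end{lemma}
\begin{proof}
Choose the cover by independent uniform permutations. A connected subgraph with $s$ vertices is determined by a root and a breadth-first exploration code. The code records, for each edge at each vertex, whether it is skipped, leads to a new vertex, or leads to an old one. There are at most $3^{6s}$ codes. As long as at most $a\le N/2$ vertices have been found in each fibre, a newly exposed edge leads to an old vertex with conditional probability at most $2a/N$. Hence the expected number of connected subgraphs with $s$ vertices, at most $a$ in each fibre, and at least $s-1+x$ edges is at most
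\[
 |\Xi|\,N\,3^{6s}(2a/N)^x .
\]
Put $g=\frac1{12}\log_3N$. With $a=s$ and $x=1$, the expected number of cycles of length at most $g$ is $O(g^2N^{1/2})$. Choose $\eps_j$ with $3^6(2\eps_j)^{1/j}\le3^{-24}2^{-j}$. With $a=\eps_jN$ and $x=s/j$, the sum of the bound over all $j$ and all $s>g$ is $O(1/N)$. So some cover has at most $N/10$ short cycles and none of the latter subgraphs. Delete an edge from each short cycle. A set violating the conclusion would have a component violating it. That component contains a cycle, so it has more than $g$ vertices, and it has been excluded.
\end{proof}

Let $\Xi_0$ have two vertices and six parallel edges labelled $a_1,\dots,a_6$. Apply the lemma to $\Xi_0$ to get graphs $\Xi_n$, $n\ge1$, with $t_n=|\Xi_n|$ strictly increasing and $\operatorname{girth}(\Xi_n)>t_{n-1}$, where $t_0=2$. Then apply it to $\Xi_n$ with $N_n\ge t_n$ sheets. The resulting graph has $J_n=t_nN_n$ vertices and more than $2J_n$ edges, so it has a connected subgraph $\Theta_n$ of minimum degree at least $3$. This graph is bipartite, has degrees at most $6$, and has girth greater than $\frac1{40}\log_2J_n$. Each of its paths has an \emph{$a$-label}, pulled back from $\Xi_0$, which is a reduced word.

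\begin{lemma}\label{lem:sparse}
For every $\delta>0$ there is $\eps>0$ such that, for all $n$, every set $V\subset\Theta_n$ with $|V|\le\eps J_n$ spans at most $(1+\delta)|V|$ edges.
\end{lemma}
\begin{proof}
Fix $j\ge7/\delta$, and let $V_v$ be the part of $V$ over $v\in\Xi_n$. Call $v$ heavy if $|V_v|>\eps_jN_n$. There are at most $\eps t_n/\eps_j$ heavy vertices. For some $0\le r<j$, at most $|V|/j$ points of $V$ lie over vertices at distance exactly $r$ from the heavy set. Let $U$ be the $r$-neighbourhood of the heavy set. For small $\eps$ we have $|U|\le\eps_jt_n/2$, so every $U'\subset U$ spans at most $(1+1/j)|U'|$ edges of $\Xi_n$. Apply this to the sets $\{v\in U:|V_v|\ge i\}$ and sum over $i\ge1$. It follows that the part $V'$ of $V$ over $U$ spans at most
\[
 \sum_{vw\text{ an edge in }U}\min(|V_v|,|V_w|)\le(1+1/j)|V'|
\]
edges. Lemma~\ref{lem:cover} gives the same bound for $V\setminus V'$, and at most $6|V|/j$ edges join the two parts.
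\end{proof}

\subsection*{Labels and covers}

If $M<\infty$, put $\alpha=4^{-2^M}$ and choose $0<\kappa\le1/4000$ with $72^{M\kappa}\le2^\alpha$. If $M=\infty$, put $\kappa=1/4000$. Let $k_n=\lfloor\kappa\log_2J_n\rfloor$. Then
\begin{equation}\label{eq:parameters}
 \operatorname{girth}(\Theta_n)>100k_n,
 \qquad\text{and}\qquad 72^{Mk_n}\le J_n^{\alpha}\quad\text{if }M<\infty.
\end{equation}
Take $n$ copies $\Theta_{n,1},\dots,\Theta_{n,n}$ of $\Theta_n$.

Embed the free group on $a_1,\dots,a_6$ in $SL_2(\Z)$. If $M<\infty$, choose distinct primes $p_{n,1},\dots,p_{n,n}$ between $2^{k_n/4M}$ and $2\cdot2^{k_n/4M}$. Let $R_{n,i}$ be the connected regular cover of $\Theta_{n,i}$ in which a closed path lifts to a closed path exactly when its $a$-label is trivial modulo $p_{n,i}$. If $M=\infty$, let $R_{n,i}=\Theta_{n,i}$. Write $F_{n,i}$ for the deck group, and call $n$ the \emph{stage} of $R_{n,i}$. We choose the $N_n$ inductively, so large that the primes exist and
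\begin{equation}\label{eq:lacunary}
 k_n>k_{n-1},\qquad k_n\ge nt_n,\qquad |F_{n,i}|\le2^{k_n/M},\qquad |R_{n',i}|\le6^{k_n}\quad(n'<n).
\end{equation}

\begin{lemma}\label{lem:labels}
The $a$-labelling of the $\Theta_{n,i}$ can be refined to a labelling by a finite set $S$ such that, after pulling back to the $R_{n,i}$, the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item A reduced word of length at least $k_n$ that is readable from $x\in R_{n,i}$ is readable from no vertex of $\bigsqcup R_{n',i'}$ outside $F_{n,i}x$.
\item Distinct vertices of $\Theta_{n,i}$ from which the same reduced word of length $1\le l\le k_n$ is readable are at distance greater than $16l$.
\item A reduced word of length $t_n$ that is readable at stage $n$ is not readable at any later stage.
\end{enumerate}
\end{lemma}
\begin{proof}
Colour a finite set independently and uniformly with $q$ colours. Consider finitely many events, each with a size $l\ge1$. Suppose that an event of size $l$ involves at most $4l$ points and has probability at most $q^{-l/2}$, and that each point is involved in at most $C^l$ events of size $l$. The Lov\'asz local lemma \cite[Chapter~5]{AS}, with weights $(8C)^{-l}$, shows that all the events can be avoided once $q$ is large in terms of $C\ge1$. We use this twice.

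First colour the vertices of $\Xi_1,\Xi_2,\dots$ in turn. For $n'<n$ we forbid a path of length $l=t_{n'}$ in $\Xi_n$ to repeat the colour sequence of a path in $\Xi_{n'}$. The first path is simple, and there are at most $l6^l$ choices for the second. So the hypotheses hold with an absolute $C$.

Next colour the vertices of $\Theta_{n,1}\sqcup\dots\sqcup\Theta_{n,n}$. Consider two paths of length $l\le k_n$ with the same $a$-label and distinct initial vertices. We forbid them to have the same colour sequence if $l=k_n$, or if their initial vertices are within distance $16l$. The paths are simple and their $i$th vertices differ for every $i$. Thus the $l+1$ colour equations form a loopless graph of maximum degree two, and they hold with probability at most $q^{-(l+1)/2}$. Each path is determined by the other and its own initial vertex, and $nJ_n\le J_n^2\le2^{4k_n/\kappa}$. So the hypotheses hold with $C$ depending only on $\kappa$.

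Label an edge by its $a$-label together with both colours of each endpoint. The first colouring gives (P3). The second gives (P2), and (P1) within a stage. Between different stages, (P1) follows from (P3).
\end{proof}

\subsection*{The group}

Let $G=G_M$ be generated by $S$, with the labels of the closed paths in the $R_{n,i}$ as relations. Its Cayley graph, with edges from $x$ to $xs$, is bipartite. By (P1), pieces in $R_{n,i}$ have length less than $k_n$, so the graphical condition $Gr'(1/100)$ holds. We use two facts about $Gr'(1/6)$ presentations; see \cite[Lemmas~2.13 and~2.15]{GS} and \cite[Section~3]{ACGH}.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Every label-preserving map from an $R_{n,i}$ to the Cayley graph is an isometric embedding with convex image. We call these images \emph{relators}.
\item Every simple geodesic bigon bounds a \emph{ladder}. That is, there are relators $R_1,\dots,R_p$ such that each side of the bigon is a concatenation of $p$ segments, and the two $i$th segments, together with at most two pieces, form a simple cycle in $R_i$.
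\end{enumerate}
A relator $R$ which is an image of $R_{n,i}$ has stage $n$, base $\Theta_{n,i}$, and parameters $k(R)=k_n$, $J(R)=J_n$, $F(R)=F_{n,i}$. In (S2), neither segment is longer than half the cycle, so both $i$th segments are longer than $48k(R_i)$. By (P1),
\begin{equation}\label{eq:overlap}
 \text{distinct relators $R,R'$ share no path of length $\min(k(R),k(R'))$.}
\end{equation}
Graphs with bounded degree, minimum degree at least $3$ and girth tending to infinity do not have property A uniformly \cite{Wi}. By (S1) and \cite{Oz}, $G$ is non-exact.

\section{From congruence covers to failure for high powers}\label{sec:failure}

\begin{proposition}\label{prop:failure}
If $M<\infty$, then $\Cr(G^d)$ is not locally reflexive for all large $d$.
\end{proposition}
\begin{proof}
Put $\Gamma=G^d$ and let $n\ge d$. An edge of $\Theta_n$ from $x$ to $y$ has labels $s_1,\dots,s_d$ in $\Theta_{n,1},\dots,\Theta_{n,d}$. Join $(g,x)$ to $(g(s_1,\dots,s_d),y)$ for every $g\in\Gamma$. This makes $\Gamma\times\Theta_n$ a cover of $\Theta_n$. By (S1), a closed path lifts to a closed path exactly when its $a$-label is trivial modulo $p_{n,1}\cdots p_{n,d}$. So the components are finite. A nonempty reduced word of length $l$ gives a nonidentity integer matrix with entries at most $C^l$, and each $p_{n,i}$ is at least a fixed power of $J_n$. Hence the cover has girth at least $cd\log J_n$, where $c>0$ is independent of $n$ and $d$.

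Let $T_n\in\C\Gamma\otimes\cB(\ell^2\Theta_n)$ be its normalized adjacency operator, with entries $(\deg x\deg y)^{-1/2}$ along edges. On a tree of minimum degree at least $3$, this operator has norm at most $2\sqrt2/3<0.95$. Therefore
\[
 (\tau\otimes\Tr)(T_n^{2l})\le J_n(2\sqrt2/3)^{2l}
\]
whenever $2l$ is less than the girth. Let $P_n$ be the spectral projection of $T_n$ for $(0.95,1]$. If $d$ is large, then $(\tau\otimes\Tr)(P_n)\le J_n^{-2}$ for all large $n$. The support of each diagonal entry of $P_n$ then has trace at most $J_n^{-2}$. The supremum $q_n\in L(\Gamma)$ of these supports satisfies $P_n\le q_n\otimes1$ and $\tau(q_n)\le J_n^{-1}$.

Choose $n_0$ so that $q=\bigvee_{n\ge n_0}q_n$ has trace less than $10^{-4}$. Put $B=\prod_{n\ge n_0}\cB(\ell^2\Theta_n)$ and $T=(T_n)\in\C\Gamma\odot B$. Then
\begin{equation}\label{eq:gap}
 (1-q)T(1-q)\le0.95\qquad\text{in }L(\Gamma)\otimes B.
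\end{equation}

Let $\xi_n$ be the unit vector proportional to $\sqrt{\deg}$ on one component of $\Gamma\times\Theta_n$, so that $T_n\xi_n=\xi_n$. Let $\psi$ be an ultralimit of the corresponding states on $\Cr(\Gamma)\otimes B$. If $g\ne e$ and $\langle u_g\xi_n,\xi_n\rangle\ne0$, then some coordinate of $g$ joins two distinct points of a fibre of $R_{n,i}\to\Theta_{n,i}$. It thus has length at least $\operatorname{girth}(\Theta_n)$. Hence $\psi$ restricts to $\tau$ on $\Cr(\Gamma)$, and $\psi(T)=1$. If $\psi$ were tame, its extension to $L(\Gamma)\otimes B$ would satisfy
\[
 \psi((1-q)T(1-q))\ge1-2\tau(q)^{1/2}>0.98,
\]
contrary to \eqref{eq:gap}.
\end{proof}

\section{From the Cayley graph to its relators}\label{sec:reduction}

Fix a geodesic spanning tree of the Cayley graph rooted at $e$, and let $\gamma_x$ be its path from $x$ to $e$. For a relator $R$, let $Y_R$ be the set of $x$ such that $\gamma_x$ begins with $2k(R)$ edges of $R$. These sets are disjoint by \eqref{eq:overlap}. Let $Y_N$ be their union over the relators of stage at least $N$, and put $Y_\infty=\bigcap_N\overline{Y_N}\subset\beta G$.

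\begin{lemma}\label{lem:geometry}
\leavevmode
\begin{enumerate}
\item For each $g\in G$ there is $N$ such that, if $x\in Y_R$ and $xg\in Y_{R'}$ with $R,R'$ of stage at least $N$, then $R=R'$.
\item The set $\beta G\setminus Y_\infty G$ is amenable.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a free ultrafilter $\omega$ on $G$. Limits, boundedness and the phrase ``most $x$'' refer to $\omega$. The paths $x^{-1}\gamma_{xg}$ converge to a geodesic ray $\gamma_g^\omega$ starting at $g$. Say that a family of relators $(R_x)$ \emph{captures} $g$ if $k(R_x)\to\infty$ and $\gamma_{xg}$ contains a segment of $R_x$ of length at least $2k(R_x)-O(1)$, starting at bounded distance from $x$. By \eqref{eq:overlap}, two families that capture $g$ agree for most $x$.

Let $s\in S^{\pm1}$. Since the Cayley graph is bipartite, $\gamma_{xg}$ and $\gamma_{xgs}$, together with the edge joining their initial points, form a possibly empty ladder followed by a common terminal path. Let $R_{x,1},R_{x,2},\dots$ be the relators of this ladder. There are three cases.
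\begin{enumerate}[label=(\alph*)]
\item The ladder has bounded length. Then $\gamma^\omega_g$ and $\gamma^\omega_{gs}$ have a common tail, and a family captures $g$ if and only if it captures $gs$.
\item There is a first $i$ with $k(R_{x,i})\to\infty$. Then $(R_{x,i})$ captures both $g$ and $gs$. The $i$th segment of $\gamma_{xg}$ starts at a point of $Y_{R_{x,i}}$ at bounded distance from $x$, so $\omega\in Y_\infty G$.
\item For every $i$, the relator $R_{x,i}$ exists for most $x$ and has bounded stage. Then $x^{-1}R_{x,i}$ equals a fixed relator $R_i$ for most $x$. Both rays are infinite concatenations of segments, the $i$th lying in $R_i$ and having length at least $6k(R_i)$. No family captures $g$ or $gs$, since its segment would contain one of the ladder segments, contrary to \eqref{eq:overlap}.
\end{enumerate}
Thus a family that captures $e$ captures every $g$. If (i) failed, an ultrafilter along a sequence of counterexamples would give two different families capturing $g$. This proves (i).

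Now suppose $\omega\notin Y_\infty G$, so that (b) never occurs. Call $R$ \emph{large} for a ray if it meets the ray in a segment of length at least $4k(R)$. List the large relators in the order in which they begin. In case (a), the lists for $\gamma_g^\omega$ and $\gamma^\omega_{gs}$ agree after deleting finite initial parts. In case (c), both lists are $R_1,R_2,\dots$ with repetitions removed, and they are infinite. Indeed, by \eqref{eq:overlap} any other relator $R$ contains no whole ladder segment, and so meets the ray in length less than $2k(R)$.

Hence either all the lists are infinite and any two have a common tail, or (c) never occurs and any two rays have a common tail. If the list for $\gamma_e^\omega$ is infinite, let $\nu_n^\omega$ be the average of the uniform measures on its first $n$ relators. Otherwise let $\nu_n^\omega$ be uniform on the first $n$ vertices of $\gamma_e^\omega$. These maps are Borel, because the ray depends continuously on $\omega$. They are asymptotically equivariant, because $s\gamma_e^{\omega s}=\gamma_s^\omega$. At a principal ultrafilter $x$, use $\delta_{x^{-1}}$.
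\end{proof}

We shall prove by induction on finite $m\le M$ that $\Cr(G^m)$ is locally reflexive. For the rest of this section and the next, fix such an $m\ge1$ and \emph{assume that $\Cr(G^{m-1})$ is locally reflexive}. Put $\Gamma=G^m$ and $A=\Cr(\Gamma)$. Represent a separable algebra $B$ faithfully, with infinite multiplicity, on $\cK$. Let $\cH$ be the ultrapower of $\ell^2(\Gamma)\otimes\cK$ along a free ultrafilter on $\N$, along which all limits in $i$ are taken. Every state of $A\otimes B$ is a vector state on $\cH$.

A sequence $V=(V_i)$ of subsets of $G$, acting in the $j$th coordinate, defines a projection $1_V^j$ on $\cH$. These projections generate a covariant representation of $C(\Sigma)$, where $\Sigma=\beta(\N\times G)$. Applying Lemma~\ref{lem:amenable} with $D=\Cr(G^{m-1})$ gives
\begin{equation}\label{eq:amenable}
 1^j_{\Sigma_0}\cH\text{ consists of tame vectors whenever }\Sigma_0\subset\Sigma\text{ is amenable.}
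\end{equation}

A subset of $G$ is \emph{$(r,D)$-scattered} if any two of its points that are joined, inside the subset, by a chain with steps of length at most $r$ are at distance at most $D$. A sequence of subsets is \emph{$r$-scattered} if one $D$ works for all its terms.

\begin{lemma}\label{lem:scattered}
If $V^{(r)}$ is an $r$-scattered sequence for each $r\ge1$, then the range of $\bigwedge_r1^j_{V^{(r)}}$ consists of tame vectors.
\end{lemma}
\begin{proof}
Let $\Omega\subset\Sigma$ be the intersection of the corresponding clopen sets. For $\omega\in\Omega G$, the set $\{g:\omega g\in\Omega\}$ is nonempty and has finite $r$-chain components for every $r$. Let $\nu_r^\omega$ be uniform on the $r$-chain component of its first element, in a fixed enumeration of $G$. For fixed $\omega$ and $s$, we have $s\nu_r^{\omega s}=\nu_r^\omega$ for large $r$. So $\Omega G$ is amenable, and \eqref{eq:amenable} applies.
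\end{proof}

\begin{lemma}\label{lem:forest}
Given $r\ge1$ and $\eta>0$, there are $\eps>0$ and $D$ such that the following holds for every relator $R$ of large stage. If $V\subset R$ is the preimage of at most $\eps J(R)$ base vertices and $\mu$ is a measure on $R$ of mass at most $1$, then $V$ has an $(r,D)$-scattered subset $V'$ with $\mu(V\setminus V')\le\eta$.
\end{lemma}
\begin{proof}
Fix $\delta>0$, and let $U$ be the $r$-neighbourhood of the image of $V$ in the base. For small $\eps$ and large stage, Lemma~\ref{lem:sparse} and the girth bound show that every set $E$ of edges spanned by $U$ contains a forest with at least $(1-2\delta)|E|$ edges. Weight each edge by the mass of the points of $V$ whose images lie within distance $r$ of it. The total weight is at most $6^{r+2}$. Select a forest greedily, in order of decreasing weight. Among the edges above any given weight it omits a proportion at most $2\delta$, so it omits total weight at most $2\delta\,6^{r+2}$.

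Discard the points of $V$ counted in the weights of omitted edges, and lift the forest to $R$. Two remaining points at distance at most $r$ are joined by a geodesic in the lifted forest. Root each tree, fix an integer $L\ge2$, and discard also the points whose depth $h$ satisfies $\lfloor h/r\rfloor\equiv c\pmod L$. For some $c$ this costs mass at most $1/L$. An $r$-chain in what remains stays in one band of depths, and its points have a common ancestor at most $r$ levels above that band. So the remaining set is $(r,2Lr)$-scattered. Take $\delta$ small and $L$ large.
\end{proof}

A \emph{relator vector} is a vector $\xi=(\xi_i)\in\cH$, with $\|\xi_i\|\le1$, such that $\xi_i$ is supported on a product $R_{1}\times\dots\times R_{m}$ of relators, depending on $i$, whose stages all tend to infinity. We usually suppress $i$. Let $\mu_j$ be the image of the measure $x\mapsto\|\xi(x)\|^2$ on the base of $R_j$. The vector is \emph{flat} if, for some $C\ge1$ independent of $i$,
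\begin{equation}\label{eq:flat}
 \mu_j(v)\le C/J(R_j)\qquad\text{for all $j$ and all base vertices $v$.}
\end{equation}

\begin{proposition}\label{prop:reduction}
If every flat relator vector is tame, then every vector of $\cH$ is tame.
\end{proposition}
\begin{proof}
First let $\xi$ be any relator vector. Let $h_j(C)$ be the projection, in coordinate $j$, onto the preimage of $\{v:\mu_j(v)>C/J(R_j)\}$. This set of base vertices has at most $J(R_j)/C$ elements. As $C\to\infty$, the $h_j(C)$ decrease to a projection $h_j$. Given $\eta>0$, Lemma~\ref{lem:forest} supplies $r$-scattered sequences $V^{(r)}$ with
\[
 \|(1-1^j_{V^{(r)}})h_j\xi\|\le2^{-r}\eta\qquad(r\ge1).
\]
All these projections commute. By Lemma~\ref{lem:scattered}, $h_j\prod_{l<j}(1-h_l)\xi$ is within $\eta$ of a tame vector, and hence is tame. The remainder $\prod_j(1-h_j)\xi$ is a limit of flat vectors. So $\xi$ is tame.

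Let $y_j$ be the projection, in coordinate $j$, corresponding to the preimage of $Y_\infty$ in $\Sigma$. By Lemma~\ref{lem:geometry}(ii) and \eqref{eq:amenable}, $\cH$ is the closed span of tame vectors and $\Gamma$-translates of $y_1\cdots y_m\cH$. It remains to treat the state $\psi$ of a unit vector $\zeta\in y_1\cdots y_m\cH$.

Let $\mathcal S_N$ be the weak$^*$ closure of the states of $A\otimes B$ given by unit vectors supported on a product of relators of stage at least $N$. For every $N$, we can represent $\zeta$ by vectors supported on $Y_N^m$. Split them over the sets $Y_{R_1}\times\dots\times Y_{R_m}$. By Lemma~\ref{lem:geometry}(i), the cross terms vanish on a given $u_g\otimes b$ when $N$ is large. Thus $\psi$ lies in the closed convex hull of every $\mathcal S_N$. Taking a weak$^*$ limit of representing measures, we see that $\psi$ is the barycentre of a measure on $\bigcap_N\mathcal S_N$. By metrizability, each state in this intersection comes from a relator vector, so it is tame. Apply Lemma~\ref{lem:tame}(ii).
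\end{proof}

\section{Flat vectors on products of relators}\label{sec:flat}

Let $\xi$ be a flat relator vector. We may assume that all stages are as large as we need, and that their relative order does not depend on $i$.

\subsection*{Square-summable coefficients}

For $g=(g_j)\in\Gamma$, put
\[
 \varphi(g)=\sum_x\|\xi(x)\|\,\|\xi(xg)\|,\qquad
 X_g=\prod_j\{x_j\in R_j:x_jg_j\in R_j\}.
\]
By convexity, every geodesic word for $g_j$ is readable in $R_j$ from each point of the $j$th factor of $X_g$. Call $g_j$ \emph{long} if $|g_j|\ge k(R_j)$. In that case the $j$th factor lies in one $F(R_j)$-orbit, by (P1). For $I\subset\{1,\dots,m\}$ and $t\ge0$, let $E(I,t)$ be the set of $g$ whose long coordinates are exactly those in $I$ and for which $\max_{j\notin I}|g_j|\ge2t$. An empty maximum is $0$.

\begin{lemma}\label{lem:energy}
There is $C'$, depending only on $C$ and $m$, such that
\[
 \sum_{g\in E(I,t)}\varphi(g)^2\le C'\,2^{-t}\prod_{j\in I}|F(R_j)|.
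\]
\end{lemma}
\begin{proof}
For $j\notin I$ choose $l_j\in\{0,1,2,4,\dots\}$. Let $E$ be the set of $g\in E(I,0)$ with $l_j\le|g_j|<2l_j$ for $j\notin I$, where $l_j=0$ means $g_j=e$. Let $U(x)$ be the product of the $R_j$, $j\in I$, and the balls of radius $2l_j$ about $x_j$ in $R_j$, $j\notin I$. Write $\mu=\|\xi(\cdot)\|^2$. For a nonnegative unit vector $a\in\ell^2(E)$, two uses of the Cauchy--Schwarz inequality give
\begin{align*}
 \sum_{g\in E}a(g)\varphi(g)
 &\le\sum_x\|\xi(x)\|\Bigl(\sum_{g:\,x\in X_g}a(g)^2\Bigr)^{1/2}\mu(U(x))^{1/2}\\
 &\le\Bigl(\sum_{g\in E}a(g)^2\sum_{x\in X_g}\mu(U(x))\Bigr)^{1/2}.
\end{align*}
Fix $g\in E$. For $j\notin I$, the balls about the points of the $j$th factor of $X_g$ are disjoint, by (P2) and the girth bound. So each point lies in at most $\prod_{j\in I}|F(R_j)|$ of the sets $U(x)$, $x\in X_g$.

Let $l=\max_{j\notin I}l_j$, attained at $j$, and suppose $l\ge1$. The $j$th factor of $X_g$ projects to a subset of the base whose points are more than $16l$ apart. Balls of radius $8l$ in the base have at least $2^{8l}$ vertices, so this subset has at most $2^{-8l}J(R_j)$ points. By \eqref{eq:flat}, the union of the $U(x)$ has mass at most $C\,6^{2l+1}2^{-8l}\le6C\,4^{-l}$. This bound is trivially valid for $l=0$. Hence
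\[
 \sum_{g\in E}\varphi(g)^2\le6C\,4^{-l}\prod_{j\in I}|F(R_j)|.
\]
There are at most $(l+1)^m$ choices of $(l_j)$ with maximum $l$. Sum over $l\ge t$.
\end{proof}

\begin{corollary}\label{cor:infinite}
If $M=\infty$, every flat relator vector is tame.
\end{corollary}
\begin{proof}
The deck groups are trivial and $|\langle u_g\xi,\xi\rangle|\le\varphi(g)$. Use Lemma~\ref{lem:energy} with $t=0$, and Lemma~\ref{lem:tame}(iii).
\end{proof}

\subsection*{Splitting off small Schmidt rank}

From now on $M<\infty$. For a nonempty set $I$ of coordinates, regard $\xi$ as a Hilbert--Schmidt operator between $\ell^2(\prod_{j\in I}R_j)$ and the tensor product of the remaining factors, including $\cK$. Write $\|\xi\|_I$ for its operator norm and $\rank_I\xi$ for its rank. Call $I$ \emph{homogeneous} if the $R_j$, $j\in I$, all have the same stage. In that case let $J_I$ be the common value of $J(R_j)$.

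\begin{lemma}\label{lem:split}
We can write $\xi=\xi_0+\sum_I\xi_I$, summing over homogeneous $I$, where all terms are flat relator vectors and
\[
 \rank_I\xi_I\le J_I^{1/2},\qquad\|\xi_0\|_I\le J_I^{-\alpha}\qquad\text{for every homogeneous }I.
\]
\end{lemma}
\begin{proof}
Selecting some of the Schmidt components across $I$ is the effect of a projection, which can be taken on either side of the cut. It therefore increases no $\mu_j$. It also does not increase $\|\cdot\|_{I'}$ when $I'$ is disjoint from $I$ or contained in $I$. So we can treat one stage at a time.

Let $J$ be the parameter of that stage. List the nonempty subsets $I_1,\dots,I_p$ of its coordinates in order of increasing size, so that $p<2^M$. Put $\theta_a=J^{-4^{-a}}$. At step $a$, remove from the current vector $\zeta$ its Schmidt components across $I_a$ of norm greater than $\theta_a$. There are at most $\theta_a^{-2}\le J^{1/2}$ of them, and their sum is $\xi_{I_a}$. We claim that afterwards the norms across $I_1,\dots,I_a$ are all at most $\theta_a$.

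This is clear for $I_a$, and by induction for earlier sets disjoint from $I_a$. Let $I'$ be an earlier set with $I''=I'\cap I_a\ne\varnothing$. Then $I''$ is also an earlier set. A removed component is an elementary tensor $v\otimes w$ across $I_a$, and
\[
 \|v\otimes w\|_{I'}=\|v\|_{I''}\|w\|_{I'\setminus I_a}
 \le\|v\otimes w\|_{I''}\le\|\zeta\|_{I''}\le\theta_{a-1}.
\]
The new norm across $I'$ is thus at most $(1+\theta_a^{-2})\theta_{a-1}\le2\theta_a^2\le\theta_a$, for large $J$. Finally, $\theta_p\le J^{-\alpha}$.
\end{proof}

\begin{proposition}\label{prop:high}
The vector $\xi_0$ is tame.
\end{proposition}
\begin{proof}
Write $\xi$ for $\xi_0$. By Lemma~\ref{lem:tame}(iii), it suffices to bound $\sum|\langle u_g\xi,\xi\rangle|^2$ over each $E(I,0)$. Lemma~\ref{lem:energy} does this for $I=\varnothing$. Otherwise let $k=\max_{j\in I}k(R_j)$. By \eqref{eq:lacunary}, $\prod_{j\in I}|F(R_j)|\le2^k$, so $E(I,k)$ contributes at most $C'$.

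Consider $g\in E(I,0)\setminus E(I,k)$. Let $I_0$ be the homogeneous set of $j\in I$ with $k(R_j)=k$, and write $g=(g^0,g')$, where $g^0$ consists of the coordinates in $I_0$. For fixed $g'$, let $\xi_{g'}$ be the restriction of $u_{g'}\xi$ to $\prod R_j$. The kernel
\[
 \langle\xi_{g'}(y,\cdot),\xi(x,\cdot)\rangle,\qquad x,y\in\prod_{j\in I_0}R_j,
\]
has Hilbert--Schmidt norm at most $\|\xi\|_{I_0}\|\xi_{g'}\|$. The coefficient $\langle u_g\xi,\xi\rangle$ is the sum of its entries with $y=xg^0$. There are at most $2^k$ such entries, and different $g^0$ use different entries. Hence
\[
 \sum_{g^0}|\langle u_g\xi,\xi\rangle|^2\le2^k\|\xi\|_{I_0}^2\|\xi_{g'}\|^2.
\]
For $j\notin I_0$, either $|g_j|<2k$, or $R_j$ has a lower stage and $|R_j|\le6^k$. So for each $y\in R_j$, at most $6^{2k}$ of the allowed values of $g_j$ satisfy $yg_j^{-1}\in R_j$. It follows that $\sum_{g'}\|\xi_{g'}\|^2\le36^{mk}$. By \eqref{eq:parameters}, the total is at most $72^{Mk}J_{I_0}^{-2\alpha}\le1$.
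\end{proof}

\subsection*{Comparison with a free group}

Fix a homogeneous $I$, with parameters $k$ and $J$, and now write $\xi$ for $\xi_I$. Let $\F$ be the free group on $S$. Attach trees to each $R_j$, $j\in I$, to complete it to the Schreier graph $\widetilde R_j$ of a right $\F$-action. Put
\[
 \widetilde R=\prod_{j\in I}\widetilde R_j,\qquad
 B'=\Cr(G^{I^c})\otimes B,\qquad \cK'=\ell^2(G^{I^c})\otimes\cK.
\]
View $\xi$ as a vector in $\ell^2(\widetilde R)\otimes\cK'$. The limit of these vector functionals is a positive functional $\psi^{\F}$ on $\C[\F^I]\odot B'$.

\begin{lemma}\label{lem:tempered}
The functional $\psi^{\F}$ is continuous for the norm of $\Cr(\F^I)\otimes B'$.
\end{lemma}
\begin{proof}
Let $T=\sum_wu_w\otimes b_w$ be a self-adjoint finite sum, in which all coordinates of all $w$ have length at most $\ell$. Write $T_0$ and $T_1$ for its actions on $\ell^2(\F^I)\otimes\cK'$ and $\ell^2(\widetilde R)\otimes\cK'$. Fix $a>\|T_0\|$ and $b>\max(a,\sum\|b_w\|)$. Let $Q$ be the spectral projection of $T_1$ for $[a,b]$. We show that $Q\xi\to0$. This gives $\psi^{\F}(T)\le a\,\psi^{\F}(1)$, which proves the lemma.

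Choose a closed disc that contains $[a,b]$ in its interior and misses the spectrum of $T_0$. For $z$ in this disc and $x\in\prod_{j\in I}R_j$, put
\[
 \zeta_x=(z-T_0)^{-1}(\delta_e\otimes\xi(x)).
\]
Then $\zeta_x(v)=c_v\xi(x)$, where $(c_v)$ is a column of the resolvent. Thus $\sum_vc_v^*c_v=O(1)$. All implied constants are independent of $z$ and $i$.

Let $D_x(l)$ be the set of $v\in\F^I$ such that no $v_j$ has a prefix of length $l$ readable from $x_j$ in $R_j$. Put $D_x=D_x(k+\ell)$ and $D_x^+=D_x(k+2\ell)$. Then
\[
 (z-T_0)1_{D_x}\zeta_x=\delta_e\otimes\xi(x)+\epsilon_x,\qquad\epsilon_x=[1_{D_x},T_0]\zeta_x.
\]
The error $\epsilon_x$ is supported in $D_x^+$. It depends only on the values of $\zeta_x$ outside $D_x(k)$, so its norm is $O(\|(1-1_{D_x(k)})\zeta_x\|)$.

By the girth bound, the equivariant map $v\mapsto xv$ is injective on $D_x^+$. Push the last identity forward along this map and sum over $x$. We obtain
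\begin{equation}\label{eq:resolvent}
 (z-T_1)\eta(z)=\xi+\epsilon(z),
\end{equation}
where $\eta$ is analytic near the disc. A vertex of $\widetilde R$ lies in $xD_x^+$ for at most $6^{m(k+2\ell)}$ points $x$. Therefore
\[
 \|\epsilon(z)\|^2\le O(6^{mk})\sum_v\ \sum_{x:\,v\notin D_x(k)}\|c_v\xi(x)\|^2 .
\]
Fix $v$ and $j$. By (P1), the $x_j$ from which the first $k$ letters of $v_j$ are readable lie over a single base vertex. So the $x$ in the inner sum have total mass at most $mC/J$, by flatness. Let $\Pi$ be the projection onto the span of the vectors $\xi(x)\in\cK'$. Its rank is at most $J^{1/2}$, so $\sum_v\|c_v\Pi\|_{\mathrm{HS}}^2=O(J^{1/2})$. Since $6^{mk}\le J^{1/4}$ by \eqref{eq:parameters},
\[
 \|\epsilon(z)\|^2=O(6^{mk}J^{-1/2})=O(J^{-1/4}).
\]
Apply $Q$ to \eqref{eq:resolvent}, invert $z-T_1$ on the range of $Q$, and integrate over the boundary of the disc. The analytic term $Q\eta(z)$ has integral zero. Hence $\|Q\xi\|=O(J^{-1/8})$.
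\end{proof}

To return to $G$, put $t(l)=\max(\{2\}\cup\{t_n:k_n\le l\})$. By \eqref{eq:lacunary}, $t(l)=o(l)$. Let $W_l$ be the set of reduced words all of whose subwords of length at most $t(l)$ are readable at infinitely many stages. Write $\bar w\in G$ for the image of a word $w$. Define a normal finite-rank map
\[
 \Lambda_l:L(G)\to\Cr(\F),\qquad
 \Lambda_l(x)=\sum_{w\in W_l,\ |w|=l}\tau(xu_{\bar w}^*)\,u_w .
\]

\begin{lemma}\label{lem:transfer}
We have $\|\Lambda_l\|_{\mathrm{cb}}\le(l+1)(2|S|)^{t(l)}=e^{o(l)}$.
\end{lemma}
\begin{proof}
Suppose that $w\in W_l$ is geodesic and $|w|\le l$. Then $w$ is the only geodesic word for $\bar w$. Otherwise (S2) gives a subword of $w$ of length greater than $k_n$ that is readable at some stage $n$. Then $t_n\le t(l)$, contrary to (P3).

By induction, every word of $W_l$ of length at most $l$ is geodesic. Indeed, suppose that $ws$ is such a word, with $w$ geodesic and $ws$ not. Since the Cayley graph is bipartite, $\bar w$ has a geodesic word ending in $s^{-1}$. That word differs from $w$, which is impossible. Hence $w\mapsto\bar w$ is injective on the words of $W_l$ of length at most $l$.

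Let $y\in L(G)\otimes M_N$ have Fourier coefficients $b_g$. Buchholz's operator-valued Haagerup inequality \cite{Bu} states that
\[
 \Bigl\|\sum_{|w|=l}u_w\otimes c_w\Bigr\|\le(l+1)\max_{0\le j\le l}\bigl\|[c_{vv'}]_{|v|=j,\,|v'|=l-j}\bigr\|,
\]
where $c_{vv'}=0$ if $vv'$ is not reduced. Apply it with $c_w=1_{W_l}(w)b_{\bar w}$. Only rows and columns indexed by words of $W_l$ are nonzero. By injectivity, $[b_{\bar v\bar v'}]_{v,v'\in W_l}$ is a submatrix of the operator $y$. For $v,v'\in W_l$, whether the concatenation $vv'$ lies in $W_l$ depends only on $v'$ and the last $t(l)$ letters of $v$. Grouping the rows by these letters writes $[c_{vv'}]$ as a sum of at most $(2|S|)^{t(l)}$ submatrices of $y$.
\end{proof}

\begin{proposition}\label{prop:low}
The vector $\xi=\xi_I$ is tame.
\end{proposition}
\begin{proof}
Let $\psi$ be its functional on $A\otimes B$. A fixed $g\in\Gamma$ eventually has no long coordinate. So Lemma~\ref{lem:energy} shows that $\varphi_\infty=\lim_i\varphi$ belongs to $\ell^2(\Gamma)$. Since $|\psi(u_g\otimes b)|\le\varphi_\infty(g)\|b\|$, the functional $\psi$ extends to $L(\Gamma)\odot B$, normally in the first variable. The extension is given by the absolutely convergent series $\psi(y)=\sum_g\psi(u_g\otimes b_g)$, where $b_g$ are the Fourier coefficients of $y$. For $0<r<1$, put
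\[
 \psi_r(y)=\sum_gr^{|g|_I}\psi(u_g\otimes b_g),\qquad|g|_I=\sum_{j\in I}|g_j|.
\]
Then $\psi_r(y)\to\psi(y)$ as $r\to1$. It suffices to show that $\psi_r$ is bounded for the minimal norm and positive, for then its norm is $\psi(1)$.

\emph{Boundedness.} The algebra $\Cr(G^{I^c})$ is locally reflexive by the induction hypothesis. The restriction of $\psi^{\F}$ to it agrees with that of $\psi$, so it is normal. By Lemma~\ref{lem:tempered} and (F1), $\psi^{\F}$ extends to a positive functional on
\[
 \Cr(\F^I)\otimes L(G^{I^c})\otimes B
\]
that is normal in the middle variable. In a relator of large stage, every path of a given length is a geodesic, and it is the only geodesic between its endpoints. Also $\psi^{\F}(u_w\otimes\cdot\,)=0$ unless each $w_j$ is readable at infinitely many stages. Hence the part of the series for $\psi(y)$ with $|g_j|=l_j$ for all $j\in I$ equals
\[
 \psi^{\F}\Bigl(\bigl(\textstyle\bigotimes_{j\in I}\Lambda_{l_j}\otimes\id\bigr)(y)\Bigr).
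\]
Here the normal maps $\Lambda_{l_j}$ are applied to the factors of the von Neumann tensor product $L(\Gamma)$. Thus
\[
 |\psi_r(y)|\le\Bigl(\sum_lr^l\|\Lambda_l\|_{\mathrm{cb}}\Bigr)^{|I|}\|y\|,
\]
and the sum converges by Lemma~\ref{lem:transfer}.

\emph{Positivity.} For a finite sum $y=\sum_hu_h\otimes b_h$,
\[
 \psi_r(y^*y)=\lim_i\sum_{x\in\Gamma}\sum_{h,h'}r^{|h^{-1}h'|_I}\langle b_h\xi(xh),b_{h'}\xi(xh')\rangle .
\]
For fixed $x$, only those $h$ with $xh\in\prod R_j$ contribute. The $j$th coordinates of these points form a subset of $R_j$ of bounded diameter, which is isometric to a subset of a tree when the stage is large. The kernel $r^{d(\cdot,\cdot)}$ is positive definite on a tree \cite{Ha}, and products of positive definite kernels are positive definite. So $\psi_r(y^*y)\ge0$. Kaplansky density extends this to all $y\in L(\Gamma)\odot B$.
\end{proof}

\section{Direct powers and the main theorem}\label{sec:main}

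\begin{theorem}\label{thm:powers}
The group $G_M$ is finitely generated and non-exact, and $\lr(G_M)\ge M$. If $M<\infty$, then $\lr(G_M)<\infty$.
\end{theorem}
\begin{proof}
The first two properties were noted in Section~\ref{sec:groups}, and the last is Proposition~\ref{prop:failure}. Let $1\le m\le M$ be finite and suppose that $\Cr(G_M^{m-1})$ is locally reflexive, as it is for $m=1$. Every flat relator vector is tame. This follows from Corollary~\ref{cor:infinite} if $M=\infty$, and from Lemma~\ref{lem:split} and Propositions~\ref{prop:high} and~\ref{prop:low} otherwise. By Proposition~\ref{prop:reduction} and (F1), $\Cr(G_M^m)$ is locally reflexive.
\end{proof}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $H$ and $K$ be countable groups, with $K$ nontrivial. Then $\Cr(K\wr H)$ is locally reflexive if and only if $H$ is exact and $|H|\le\lr(K)$.
\item For every $m\in\{0,1,2,\dots,\infty\}$ there is a finitely generated non-exact group $K_m$ with $\lr(K_m)=m$.
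\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $H$ is non-exact and $K$ is nontrivial, then $\Cr(K\wr H)$ is not locally reflexive, by \cite[Theorem~5.3]{DD}. The group $K\wr H$ also contains $K^n$ for every finite $n\le|H|$. So both conditions are necessary. Conversely, if they hold, Proposition~\ref{prop:permanence} shows first that $\Cr(K^{(H)})$ is locally reflexive, and then that $\Cr(K\wr H)=\Cr(K^{(H)})\rtimes_rH$ is.

(ii) Take $K_\infty=G_\infty$. By (i), we may take $K_0=(\Z/2\Z)\wr G_\infty$. For $1\le m<\infty$, let $G=G_{m^2}$ and $j=\lr(G)$, so that $m^2\le j<\infty$. Put $a=\lfloor j/m\rfloor\ge m$. Then
\[
 am\le j<am+m\le a(m+1),
\]
so $K_m=G^a$ has $\lr(K_m)=m$.
\end{proof}

\section{Tensor products and non-exact lamps}\label{sec:applications}

\subsection{Minimal tensor products}

\begin{corollary}\label{cor:tensor}
For every finite $m\ge1$ there is a separable unital $C^*$-algebra $A$ such that $A^{\otimes m}$ is locally reflexive and $A^{\otimes(m+1)}$ is not. In particular, local reflexivity is not preserved by minimal tensor products.
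\end{corollary}
\begin{proof}
Take $A=\Cr(K_m)$ and use $A^{\otimes n}=\Cr(K_m^n)$.
\end{proof}

Thus, in the tensor product theorem of \cite{ZD1}, exactness of the second factor cannot be weakened to local reflexivity. The example $K_1\times K_1$ also shows that the groups with locally reflexive reduced $C^*$-algebra are not closed under extensions, although by Proposition~\ref{prop:permanence} they are closed under split extensions with exact quotient.

\subsection{Wreath products with a fixed lamp group}

\begin{corollary}\label{cor:lamps}
Let $H$ be a countable group.
\begin{enumerate}
\item The algebra $\Cr(K_\infty\wr H)$ is never exact, and it is locally reflexive if and only if $H$ is exact.
\item For finite $m$, the algebra $\Cr(K_m\wr H)$ is locally reflexive if and only if $H$ has at most $m$ elements.
\end{enumerate}
\end{corollary}
\begin{proof}
Exactness passes to subalgebras, and finite groups are exact. Apply Theorem~\ref{thm:main}.
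\end{proof}

By (i), the equivalence of local reflexivity and exactness proved in \cite{DD} for exact lamps does not extend to all lamps, for any exact acting group. By (ii), an exact acting group can destroy local reflexivity of the lamp algebra, and this can first happen at any prescribed order.

Theorem~\ref{thm:main} reduces the question for wreath products to the invariant $\lr(K)$ and determines the range of that invariant. It does not compute $\lr(K)$ for a given non-exact group, such as Osajda's groups with the Haagerup property \cite{Os}.

\end{document}
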